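\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Violation of the Wiedemann-Franz law to all orders in disorder and interaction, and the Lorenz number at the metal-insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two dimensions the long-range Coulomb interaction adds to the thermal conductivity a logarithm that violates the Wiedemann-Franz law. We find this term for an isotropic conductor with arbitrary disorder, correlations and magnetic field, assuming that its response is local at large distances. The coefficient is fixed by the exact ac conductivity, and the known one-loop value is its upper bound. As a consequence, the law fails by a finite factor at the Anderson-Mott transition in $2+\epsilon$ dimensions. For $\epsilon\to0$ the critical Lorenz number is $3/2$ of the Sommerfeld value with magnetic impurities, and twice that value with spin-orbit scattering.
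\end{abstract}

\maketitle

Electronic heat conduction is now measured in systems for which perturbation theory offers little guidance, such as the cuprates,~\cite{Hill} quantum critical metals~\cite{Pfau} and interacting two-dimensional conductors.~\cite{Crossno,Waissman} The data are usually reported as the Lorenz number $\mathcal{L}=\kappa/\sigma T$ and compared with the Sommerfeld value $\mathcal{L}_0=\pi^2/3e^2$ (we set $\hbar=k_B=1$). To interpret them, one needs to know what the Coulomb interaction does to this ratio when neither the disorder nor the correlations are weak.

For weak disorder the answer is known. Castellani \textit{et al.}~\cite{Castellani} showed that $\kappa$ and $\sigma$ obey the same scaling equation, and concluded that the Wiedemann-Franz law holds up to the metal-insulator transition. Later studies~\cite{Livanov,Raimondi,Niven,CA,MF} found an additional logarithm in two dimensions, whose accepted form is
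\begin{align}\label{eq:known}
\delta\kappa=\frac{T}{12}\ln\frac{D\kappa_s^2}{T}.
\end{align}
Here $D$ is the diffusion coefficient and $\kappa_s$ the inverse screening length. Michaeli and Finkel'stein~\cite{MF} obtained it from a quantum kinetic scheme that expresses the currents through the fully renormalized velocity and Green's function. To evaluate those expressions one must choose a self-energy, and Eq.~\ref{eq:known} comes from the lowest order in the inverse dimensionless conductance $1/g$.

Two further works are closest to ours. Raimondi \textit{et al.}~\cite{Raimondi} traced Eq.~\ref{eq:known} to the correlation between voltage and current fluctuations. They summed the long-wavelength fields by a gauge transformation, for a metal with a real, frequency independent conductivity. We take this physical picture from them. Schwiete and Finkel'stein~\cite{SF1,SF2} showed that Eq.~\ref{eq:known} is unaffected by the Fermi-liquid amplitudes and by the one-loop renormalization group (RG) flow, and expected it to be final.

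In this paper we remove the expansion in $1/g$. For an isotropic two-dimensional conductor we obtain
\begin{align}\label{eq:main}
\kappa&=\kappa_{reg}+\frac{T}{6}\left\langle\mathcal{T}(\omega)\ln\frac{2\pi|\sigma_{xx}(\omega)|}{\omega\ell}\right\rangle_{\omega},\\
\label{eq:T}
\mathcal{T}(\omega)&=\frac{4\,\mathrm{Re}\,\sigma_+(\omega)\,\mathrm{Re}\,\sigma_-(\omega)}{|\sigma_+(\omega)+\sigma_-(\omega)|^2}\leq1 .
\end{align}
Here $\sigma_\pm=\sigma_{xx}\pm i\sigma_{xy}$ are the \textit{exact} ac conductivities for the two circular polarizations, and $\ell$ is the length beyond which the response is local. The term $\kappa_{reg}$ stays finite when the logarithm is made large by strengthening the long-range part of the interaction. With $n_P$ the Bose function, the normalized average is
\begin{align}\label{eq:avg}
\langle f\rangle_\omega=\frac{3}{\pi^2T}\int_0^\infty d\omega\,\omega\,\frac{\partial n_P}{\partial T}f(\omega).
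\end{align}

Equation~\ref{eq:main} is our central result. It shows that the coefficient in Eq.~\ref{eq:known} is an upper bound, which receives no correction of order $1/g$ but is reduced at order $1/g^2$. Its extension to $d=2+\epsilon$ determines the Lorenz number at the metal-insulator transition. Contrary to Ref.~\onlinecite{Castellani}, this number does not tend to $\mathcal{L}_0$ as $\epsilon\to0$.

The small parameter of the derivation is $q\ell$, where $q$ is the momentum of a Coulomb line. The argument is a power counting valid in every order, and it rests on a locality assumption stated in Sec.~\ref{sec:IR}. We do not prove that assumption from the Hamiltonian. Like the works cited above, we neglect retardation.

The plan of the paper is the following. In Sec.~\ref{sec:current} we write the exact heat current. In Sec.~\ref{sec:IR} we isolate the only infrared singular part of $\kappa$, and in Sec.~\ref{sec:ac} we evaluate it. Section~\ref{sec:2D} contains tests against known results and the consequences in two dimensions. Section~\ref{sec:MIT} deals with the metal-insulator transition. Appendix~\ref{app:poles} completes the power counting for the diffusion poles. Appendix~\ref{app:real} derives Eq.~\ref{eq:T} in a second way, and Appendix~\ref{app:NLO} gives the next term of the $\epsilon$ expansion.

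\section{The heat current in the presence of the Coulomb interaction}\label{sec:current}

We consider the Hamiltonian
\begin{align}
H=H_0+\frac12\int_{\mathbf q}V_q\,\rho_{-\mathbf q}\rho_{\mathbf q},\qquad\int_{\mathbf q}\equiv\int\frac{d^dq}{(2\pi)^d},
\end{align}
with $V_q=2\pi/q$ for an unscreened plane. The part $H_0$ contains the kinetic energy, the magnetic field, the disorder and any short-range interactions. The system is isotropic on average. The charge density $\rho$ is measured from its thermal mean in the given sample, whose static potential is included in $H_0$. We write $\phi_{\mathbf q}=V_q\rho_{\mathbf q}$ and $\mathbf E=-\boldsymbol\nabla\phi$. Products of operators are symmetrized.

Let $h_0$ be the density of $H_0-\mu N$ and $\mathbf j_0$ its current. The Coulomb term changes $h_0$ through the work done on the electric current $\mathbf j$, so that $\dot h_0+\boldsymbol\nabla\cdot\mathbf j_0=\mathbf j\cdot\mathbf E$. Using $\dot\rho+\boldsymbol\nabla\cdot\mathbf j=0$, we find for the full heat density
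\begin{align}\label{eq:cont}
\partial_t\Big(h_0+\frac{\rho\phi}{2}\Big)=-\boldsymbol\nabla\cdot(\mathbf j_0+\phi\,\mathbf j)+\frac{\rho\dot\phi-\phi\dot\rho}{2}.
\end{align}
The total heat current $\mathbf J$ is the first spatial moment of this equation. The last term contributes
\begin{align}\nonumber
&\frac12\int d\mathbf r\,d\mathbf r'\,(\mathbf r-\mathbf r')V(\mathbf r-\mathbf r')\rho(\mathbf r)\dot\rho(\mathbf r')\\
&\qquad=\frac12\int_{\mathbf q}\frac{\partial V_q}{\partial\mathbf q}\,\rho_{-\mathbf q}\,(\mathbf q\cdot\mathbf j_{\mathbf q}).
\end{align}
Separating $\mathbf j$ into its longitudinal and transverse parts, we get
\begin{align}\label{eq:J}
\mathbf J&=\int d\mathbf r\,\mathbf j_0+\int_{\mathbf q}\phi_{-\mathbf q}\mathbf u_{\mathbf q},\\\nonumber
\mathbf u_{\mathbf q}&=\mathbf j^T_{\mathbf q}+\eta\,\mathbf j^L_{\mathbf q},\qquad\eta=1+\frac12\frac{d\ln V_q}{d\ln q}.
\end{align}
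This is the standard heat current.~\cite{Luttinger,Langer} The term with the derivative of the interaction, which Ref.~\onlinecite{MF} leaves implicit, is contained in $\eta$.

The Kubo formula for the longitudinal thermal conductivity at zero macroscopic electric field is $\kappa=(\mathbf J,\mathbf J)$, where
\begin{align}\label{eq:Kubo}
(\mathbf X,\mathbf Y)=\frac{1}{2dT^2\Omega}\,\mathrm{Re}\int_{-\infty}^{\infty}dt\,\langle\mathbf X(t)\cdot\mathbf Y(0)\rangle .
\end{align}
Here $\Omega$ is the volume, and the brackets denote the connected thermal correlation function averaged over the disorder. The form in Eq.~\ref{eq:Kubo} is non-negative. Magnetization corrections affect only the Hall component,~\cite{Qin} which we do not consider.

\section{Derivation of the infrared singular part of the thermal conductivity}\label{sec:IR}

Choose a momentum $\Lambda$, and call a Coulomb line \textit{soft} if it carries $q<\Lambda$. We split the current accordingly:
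\begin{align}
\mathbf J=\mathbf J_>+\mathbf J_<,\qquad\mathbf J_<=\int_{q<\Lambda}\phi_{-\mathbf q}\mathbf u_{\mathbf q}.
\end{align}
In $\mathbf J_<$ the current is measured from its thermal mean. The mean is the curl of a magnetization, so its product with $\phi$ depends only on $\mathbf E$, and we assign it to $\mathbf J_>$.

We decouple the soft part of the interaction on the Keldysh contour by a Hubbard-Stratonovich field, which we also call $\phi$. Every diagram then consists of soft lines and of \textit{blocks}. A block is an exact, disorder averaged, connected correlation function of the system without the soft interaction. It contains all orders in the disorder and in the remaining interactions.

\textit{Locality assumption.} At a given $T>0$, the system with the long-range tail of the interaction removed is an ordinary dissipative conductor. By this we mean the following.
\begin{enumerate}
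\item[(i)] There is a length $\ell$ beyond which the correlation functions of local gauge invariant operators have a gradient expansion. Their only singularities are the diffusion poles of the conserved densities.
\item[(ii)] These functions decay fast enough at high frequencies for the frequency integrals to converge.
\item[(iii)] $\mathrm{Re}\,\sigma_{xx}(\omega)>0$.
\end{enumerate}
This is the usual premise of macroscopic transport theory. It involves neither quasiparticles nor a large conductance. In a weakly disordered metal, $\ell$ is the inelastic length.

We take $\Lambda\ll1/\ell$. The diffusion poles occupy only the frequency window $|\omega|\lesssim D\Lambda^2$. Appendix~\ref{app:poles} shows that they change the estimates below at most by logarithms of $\Lambda$, which we omit in error terms. Outside that window the counting uses three facts.

First, \textit{a block depends on $\phi$ only through $\mathbf E$}. The transformation $\psi\to\psi\exp(-ie\int^t\phi\,dt')$ of the electron field trades $\phi$ for a vector potential proportional to $\int^t\mathbf E\,dt'$. The operators $\mathbf j$ and $\mathbf J_>$ are gauge invariant and contain no time derivatives, so no other dependence on $\phi$ is left. By (i), a block written in terms of $\mathbf E$ is bounded at small momenta. This is the familiar reason why the electric conductivity is infrared finite.~\cite{Finkelstein,Raimondi,MF}

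Second, \textit{the propagator of $\mathbf E$ is bounded uniformly in $V_q$}. We absorb the two-leg blocks into the lines. The screened interaction is $\mathcal V^R=V_q/\mathcal E$, where
\begin{align}\label{eq:eps}
\mathcal E=1+ix\sigma_{xx}(\omega),\qquad x=q^2V_q/\omega .
\end{align}
We denote real and imaginary parts by one and two primes. Since $x$ is real, $|x^{-1}+i\sigma_{xx}|\geq\sigma'_{xx}$. Together with the fluctuation-dissipation theorem this gives
\begin{align}\label{eq:bound}
|q^2\mathcal V^R|\leq\frac{|\omega|}{\sigma'_{xx}},\qquad|q^2\mathcal V^K|\leq\frac{2\omega}{\sigma'_{xx}}\coth\frac{\omega}{2T}.
\end{align}

Third, \textit{the only unbounded element is the vertex $\mathbf J_<$}. It contains $\phi_{\mathbf q}=iE^L_{\mathbf q}/q$, and thus a single factor $1/q$. A diagram for $\kappa$ has at most two such vertices.

Each independent soft momentum therefore supplies a factor $\Lambda^d$, and each vertex $\mathbf J_<$ a factor $1/q$. There are four cases.
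\begin{enumerate}
\item[(a)] The diagrams for $\kappa_>\equiv(\mathbf J_>,\mathbf J_>)$ contain no factor $1/q$. Those with soft lines are $O(\Lambda^d)$.
\item[(b)] The diagrams for $(\mathbf J_>,\mathbf J_<)$ are bounded by a multiple of $\int_{q<\Lambda}q^{-1}$, and are $O(\Lambda^{d-1})$.
\item[(c)] In $(\mathbf J_<,\mathbf J_<)$, the four operators $\phi,\mathbf u,\phi,\mathbf u$ may be connected by interaction or impurity lines. The two vertices then carry independent momenta, and the result is $O(\Lambda^{2d-2})$.
\item[(d)] In the remaining diagrams for $(\mathbf J_<,\mathbf J_<)$, the four operators factorize into two exact pair correlation functions. The vertices carry the same momentum, and we meet the integral $\int_{q<\Lambda}q^{-2}$.
\end{enumerate}
For $d\geq2$ every integral in (a)--(c) converges at small momenta, and so does each of its subintegrals. Hence the lines with $\Lambda<q<1/\ell$, which we have placed inside the blocks, do not spoil the boundedness of the blocks.

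Denoting the sum of the diagrams (d) by $\kappa_<$, we conclude that
\begin{align}\label{eq:split}
\kappa=\kappa_>+\kappa_<+O(\Lambda^{d-1}).
\end{align}
Here $\kappa_>\geq0$, and it depends on the soft part of $V_q$ only at order $\Lambda^d$. By Eq.~\ref{eq:bound}, the error terms do not grow when the soft part of $V_q$ is increased.

The electric and thermoelectric conductivities contain at most one vertex $\mathbf J_<$, so they have no singular part. The open-circuit thermal conductivity is obtained by subtracting from $\mathbf J_>$ a multiple of the electric current. It therefore obeys Eq.~\ref{eq:split} with the same $\kappa_<$.

\section{The singular part in terms of the ac conductivity}\label{sec:ac}

The pair correlation functions in (d) are fixed by linear response. Let $\hat\sigma(\omega)$ be the exact response of the current to the total field. Its momentum dependence contributes only to the error in Eq.~\ref{eq:split}.

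We start with $d=2$ and use the basis $(L,T)$. Charge conservation gives $\phi=(x/q)j^L$, so the induced field is $E^L=-ixj^L$. The response to an external field is then
\begin{align}
\hat\Sigma=(\hat\sigma^{-1}+ix\hat P_L)^{-1}=\hat M\hat\sigma,\quad\hat M=(1+ix\hat\sigma\hat P_L)^{-1},
\end{align}
where $\hat P_L$ is the longitudinal projector. Explicitly, $\det\hat M=1/\mathcal E$, $\Sigma_{LL}=\sigma_{xx}/\mathcal E$, and $\Sigma_{LT}=-\Sigma_{TL}=\sigma_{xy}/\mathcal E$.

The fluctuation-dissipation theorem states that
\begin{align}
\int dt\,e^{i\omega t}\langle j^\alpha_{\mathbf q}(t)j^\beta_{-\mathbf q}\rangle=2\omega(1+n_P)\,s_{\alpha\beta}
\end{align}
per unit volume, with $\hat s=(\hat\Sigma+\hat\Sigma^\dagger)/2$. Because $ix\hat P_L$ is anti-Hermitian, $\hat s=\hat M\hat h\hat M^\dagger$, where $\hat h=(\hat\sigma+\hat\sigma^\dagger)/2$. The eigenvalues of $\hat h$ are $\sigma'_\pm\geq0$. It follows that
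\begin{align}\label{eq:s}
s_{LL}=\frac{\sigma'_{xx}}{|\mathcal E|^2},\quad\det\hat s=\frac{\sigma'_+\sigma'_-}{|\mathcal E|^2},\quad s_{TL}=-i\,\mathrm{Im}\frac{\sigma_{xy}}{\mathcal E}.
\end{align}

There are two pairings in (d), $\langle\phi\phi\rangle\langle\mathbf u\mathbf u\rangle$ and $\langle\phi\mathbf u\rangle\langle\mathbf u\phi\rangle$. The time integral in Eq.~\ref{eq:Kubo} gives the two factors opposite frequencies. By detailed balance, their thermal factors multiply to $4\omega^2n_P(1+n_P)=4T^2\omega\,\partial_Tn_P$. Therefore
\begin{align}\label{eq:Wick}
\kappa_<&=\frac2d\int_{q<\Lambda}\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\omega\frac{\partial n_P}{\partial T}\,\frac{x^2}{q^2}\\\nonumber
&\times\Big[s_{LL}(s_{TT}+\eta^2s_{LL})+\eta^2s_{LL}^2+s_{TL}^2\Big].
\end{align}
As $s_{TL}$ is imaginary, the square bracket equals $\det\hat s+2\eta^2s_{LL}^2$. We introduce
\begin{align}
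\varphi=\arg\sigma_{xx},\qquad y=x|\sigma_{xx}|,
\end{align}
so that $|\mathcal E|^2=1-2y\sin\varphi+y^2$. Noting that $\sigma_++\sigma_-=2\sigma_{xx}$, we obtain
\begin{align}\label{eq:kless}
\kappa_<=\frac{2\pi T}{3d}\int_{q<\Lambda}\frac{1}{q^2}\left\langle\frac{(d-1)\mathcal T y^2}{|\mathcal E|^2}+\frac{2\eta^2y^2\cos^2\varphi}{|\mathcal E|^4}\right\rangle_\omega,
\end{align}
with $\mathcal T$ given by Eq.~\ref{eq:T}. We have written the result so that it also holds in $d>2$ without an orbital magnetic field. In that case $s_{TL}=0$, each of the $d-1$ transverse components has $s_{TT}=\sigma'$, and $\mathcal T=\cos^2\varphi$.

For the unscreened plane, $\eta=1/2$ and $y=q/q_\omega$, where
\begin{align}
q_\omega=\frac{\omega}{2\pi|\sigma_{xx}(\omega)|}.
\end{align}
With $P=(\pi/2+\varphi)\tan\varphi$, the integrals we need are
\begin{align}\label{eq:ints}
\int_0^Y\frac{y\,dy}{|\mathcal E|^2}\to\ln Y+P,\qquad\int_0^\infty\frac{y\,dy}{|\mathcal E|^4}=\frac{1+P}{2\cos^2\varphi},
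\end{align}
the first for $Y\gg1$. Let $q_T$ be the value of $q_\omega$ at $\omega=T$. For $q_T\ll\Lambda\ll1/\ell$ we arrive at
\begin{align}\label{eq:full}
\kappa=\kappa_>+\frac T6\left\langle\mathcal T\Big(\ln\frac{\Lambda}{q_\omega}+P\Big)+\frac{1+P}{4}\right\rangle_\omega,
\end{align}
with corrections of order $\Lambda\ell$ and $q_T/\Lambda$. This is Eq.~\ref{eq:main}, completed by the non-logarithmic terms that come from the soft momenta.

The bound in Eq.~\ref{eq:T} follows from the identity
\begin{align}\label{eq:1-T}
1-\mathcal T=\frac{(\sigma''_{xx})^2+(\sigma''_{xy})^2}{|\sigma_{xx}|^2}.
\end{align}
Thus, in the perfectly screened range $y\gg1$, a unit interval of $\ln q$ contributes at most $T/6$ to $\kappa$. This is $1/\pi$ times the thermal conductance quantum. The bound is reached if and only if the conductivity tensor is real at thermal frequencies, whatever the Hall angle.

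\section{Diffusion corrections and other consequences in two dimensions}\label{sec:2D}

We begin with two tests. For a real Drude conductivity, $\mathcal T=1$ and $q_T=T/D\kappa_s$. To logarithmic accuracy $\Lambda\sim\sqrt{T/D}$, and Eq.~\ref{eq:full} reproduces Eq.~\ref{eq:known}.

A sharper test uses $\sigma\propto(1-i\omega\tau)^{-1}$, for which $\mathcal T=(1+\omega^2\tau^2)^{-1}$. With $w=2\pi T\tau$, Binet's integral for the trigamma function $\psi^{(1)}$ gives
\begin{align}
\langle\mathcal T\rangle_\omega=\frac{6}{w^3}\Big[\psi^{(1)}\Big(\frac1w\Big)-w-\frac{w^2}{2}\Big].
\end{align}
This is exactly the function $g_1(w)$ that multiplies $(T/6)\ln\kappa_s$ in the kinetic-equation result of Catelani and Aleiner.~\cite{CA} It is quoted as Eq.~(4.4a) of Ref.~\onlinecite{Catelani}.

We now go beyond one loop, taking $T\tau\ll1/g$. The quantum corrections give $\hat\sigma$ an imaginary part of order $e^2$. According to Eq.~\ref{eq:1-T}, it enters only quadratically. Hence all two-loop contributions to the coefficient of $\ln\kappa_s$ cancel, at any Hall angle.

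The three-loop contributions do not cancel. In zero field they sum to $-(T/6)\langle(\delta\sigma''/\sigma)^2\rangle_\omega$, where $\delta\sigma(\omega)$ is the one-loop correction to the conductivity. For the Coulomb singlet channel,~\cite{AA} $\delta\sigma=-(e^2/2\pi^2)\ln(i/\omega\tau)$ at $T\ll\omega\ll1/\tau$. There $\delta\sigma''=-e^2/4\pi$, so the average is nonzero. The coefficient of Ref.~\onlinecite{SF2} is therefore correct through order $1/g$, and is reduced at order $1/g^2$.

The unknown $\kappa_>$ drops out if one changes only the soft part of the interaction. A gate does this, as proposed in Ref.~\onlinecite{Raimondi}. For an ideal gate at a distance $b$, $V_q=2\pi(1-e^{-2qb})/q$. Let $\ell\ll b\ll1/q_T$. The region $y\sim1$ then lies at $qb\ll1$, where $\eta=1$ and $y=2bq^2/q_\omega$. At larger momenta $y\gg1$, and the integrand of Eq.~\ref{eq:kless} does not depend on $V_q$. Using $dq/q=dy/2y$ and Eq.~\ref{eq:ints}, we get
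\begin{align}\label{eq:gate}
\kappa(\infty)-\kappa(b)=\frac{T}{12}\left\langle\mathcal T\Big(\ln\frac{1}{2bq_\omega}+P\Big)-\frac{1+P}{2}\right\rangle_\omega .
\end{align}
This relation has no cutoff and no adjustable parameter. It connects two measurable quantities in a conductor of any conductance.

Finally, $\kappa_>\geq0$ makes $\kappa_<$ a lower bound on $\kappa$, up to the error in Eq.~\ref{eq:split}. The logarithm is large whenever $|\sigma_{xx}|\gg T\ell$, a condition that is compatible with $g\lesssim1$. Consider a two-dimensional quantum critical point at which $\hat\sigma$ is a function of $\omega/T$ and $\ell\propto T^{-1/z}$. Then $q_T\propto T$. For $z>1$, Eq.~\ref{eq:full} with $\Lambda\propto1/\ell$ gives
\begin{align}
\frac{\kappa}{T}\simeq\frac{\langle\mathcal T\rangle_\omega}{6}\Big(1-\frac1z\Big)\ln\frac1T ,
\end{align}
since scaling requires $\kappa_>\propto T$. With an unscreened interaction, the Lorenz number at such a point diverges.

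\section{The Lorenz number at the metal-insulator transition}\label{sec:MIT}

In $d=2+\epsilon$ the transition occurs at a large conductance and is described by the Finkel'stein theory.~\cite{Finkelstein,BK,Burmistrov} We use two established results.

The first is the one-loop scaling equation. Writing $\sigma=e^2L^{-\epsilon}/\pi^2t(L)$ for the conductivity at the scale $L$, one has
\begin{align}\label{eq:RG}
\frac{dt}{d\ln L}=-\epsilon t+at^2,\qquad t_*=\frac{\epsilon}{a}.
\end{align}
The flow stops at the thermal length $L_T$. At the critical point $L_T\propto T^{-1/z}$ with $z\to2$ as $\epsilon\to0$. For the Coulomb interaction, $a$ depends on the symmetry class:~\cite{BK,Burmistrov}
\begin{itemize}
\item $a=1$ with magnetic impurities;
\item $a=1/2$ with spin-orbit scattering;
\item $a=2(1-\ln2)$ with a strong Zeeman splitting, at the stable fixed point of the triplet amplitude.
\end{itemize}
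The second result is that the leading logarithms collected on scales shorter than $L_T$ obey the Wiedemann-Franz law.~\cite{Castellani,SF0,SF2}

These results do not determine $\kappa$, because the logarithm in Eq.~\ref{eq:known} becomes an \textit{infrared} pole $1/\epsilon$. It is accumulated at $\ln(1/qL_T)\sim1/\epsilon$, far beyond the inelastic length. At $t=t_*$, any higher term $t^n/\epsilon^{n+1}$ from that region would be equally large. Equation~\ref{eq:split} excludes all such terms.

In the renormalized theory, $\ell/L_T$ and the coefficients of the error terms grow at most as powers of $1/t$. We may therefore choose $\Lambda L_T$ to be a fixed power of $\epsilon$. Then $(\Lambda L_T)^\epsilon\to1$, and the interval $\Lambda<q<1/L_T$ produces only $\ln\epsilon$ rather than $1/\epsilon$. By the second result quoted above,
\begin{align}\label{eq:kgreater}
\kappa_>=\mathcal L_0T\sigma(T)\,[1+o(1)]=\frac{TL_T^{-\epsilon}}{3t}\,[1+o(1)],
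\end{align}
where $t=t(L_T)$ and $o(1)$ refers to $\epsilon\to0$.

For the soft part we use Eq.~\ref{eq:kless} with $\mathcal T=1-O(t^2)$:
\begin{align}\label{eq:pole}
\kappa_<=\frac T6\,\frac{L_T^{-\epsilon}-q_T^{\epsilon}}{\epsilon}\,[1+o(1)].
\end{align}
For $V_q\propto q^{1-d}$, the lower cutoff $q_T$ is set by $y=1$ at $\omega=T$. At the critical point $\sigma\propto L_T^{-\epsilon}$, so that
\begin{align}
(q_TL_T)^{1-\epsilon}\propto TL_T\propto T^{1-1/z}.
\end{align}
This vanishes as $T\to0$ at fixed $\epsilon$, and $q_T$ drops out of Eq.~\ref{eq:pole}. The same happens on the metallic side, where $\sigma$ tends to a constant and $L_T\propto T^{-1/2}$.

At $t=t_*$ the two parts of $\kappa$ have the same temperature dependence and are both of order $1/\epsilon$. Their ratio is $\kappa_</\kappa_>=t_*/2\epsilon$. Taking first $T\to0$ and then $\epsilon\to0$, we find
\begin{align}\label{eq:Lstar}
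\frac{\mathcal L_*}{\mathcal L_0}=1+\frac{1}{2a}=
\begin{cases}
3/2,&\text{magnetic impurities},\\
2,&\text{spin-orbit scattering},\\
1.81\ldots,&\text{Zeeman splitting}.
\end{cases}
\end{align}
The scaling $\kappa\propto T\sigma$ found in Ref.~\onlinecite{Castellani} survives, but with a different universal constant in each class. For magnetic impurities, one third of the heat at the transition is carried by the soft Coulomb field.

The same equations describe the metallic side. The solution of Eq.~\ref{eq:RG} is
\begin{align}
\sigma(T)=\sigma(0)+\frac{ae^2}{\pi^2\epsilon}L_T^{-\epsilon}.
\end{align}
Eliminating $L_T$ from Eq.~\ref{eq:pole}, we obtain to leading order in $\epsilon$
\begin{align}\label{eq:cross}
\frac{\mathcal L(T)}{\mathcal L_0}=1+\frac{1}{2a}\left[1-\frac{\sigma(0)}{\sigma(T)}\right].
\end{align}
In the metal the Wiedemann-Franz law is restored at $T=0$. The zero-temperature Lorenz number therefore jumps from $\mathcal L_0$ to $\mathcal L_*$ at the transition.

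\section{Summary}

Under a locality assumption, we showed that the infrared singular part of the thermal conductivity of a Coulomb system is a product of two exact pair correlation functions. It is determined by the ac conductivity for any strength of the disorder and interaction, and for any magnetic field. In two dimensions its coefficient is the matching factor of Eq.~\ref{eq:T}, and the one-loop result is the case of perfect matching.

In $2+\epsilon$ dimensions this term is as large as the rest of the thermal conductivity at the metal-insulator transition. It leads to the universal Lorenz numbers of Eq.~\ref{eq:Lstar}. As with other $\epsilon$ expansions, these numbers are not quantitative predictions for $d=3$. We have also not determined the regular part $\kappa_>$ at strong coupling. Equation~\ref{eq:gate} allows the theory to be tested without it.

\appendix

\section{The diffusion poles}\label{app:poles}

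Call a frequency \textit{slow} if it is of order $D\Lambda^2$, and \textit{fast} otherwise. A block is singular when the total frequency entering some part of it is slow. As in fluctuating hydrodynamics,~\cite{Ernst,ChenLin} we display these poles as lines of the conserved densities $n$ and their Keldysh partners $\hat n$. Their action has the form
\begin{align}\label{eq:hydro}
\int d\mathbf r\,dt\left[\hat n\,\partial_tn+D\boldsymbol\nabla\hat n\cdot\boldsymbol\nabla n+iT\chi D(\boldsymbol\nabla\hat n)^2\right],
\end{align}
where $\chi$ is a susceptibility. By (i), the vertices that remain are local.

For $r\sim\Lambda^{-1}$ and $t\sim\Lambda^{-2}$, Eq.~\ref{eq:hydro} gives $n\sim\hat n\sim\Lambda^{d/2}$. Smooth static disorder has the same amplitude and counts as one more density. A Coulomb line with a slow frequency only speeds up the relaxation of the charge. By Eq.~\ref{eq:bound}, the variance of the slow part of $\phi$ is of order $TD/\sigma$ per mode, so it too scales as a density.

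A source for the heat current enters as a shift of $\boldsymbol\nabla\hat n$ for the energy density. Thus $\kappa$ is the coefficient of a quadratic term in Eq.~\ref{eq:hydro}. A vertex with $k$ slow legs scales relative to that action as $\Lambda^\Delta$, and there are two types.

A vertex without fast lines contains at least one $\hat n$. The conservation laws place $\hat n$ under a derivative, and isotropy requires gradients to come in pairs. The vertex thus has at least two gradients or one time derivative, and
\begin{align}
\Delta\geq-d-2+2+\frac{kd}{2}=\frac{(k-2)d}{2}.
\end{align}

Fast lines must form closed loops, because frequency is conserved and the external frequency is zero. Consider a connected cluster of fast lines with $N\geq1$ loops. After the frequency integrations it is a vertex of order $\Lambda^{Nd}$, by Eq.~\ref{eq:bound}. A source may attach to it with a factor $1/q$, which turns $\boldsymbol\nabla\hat n$ into a quantity of the order of $\hat n$. Hence, for $d\geq2$,
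\begin{align}
\Delta\geq-d-2+Nd+\frac{kd}{2}\geq\frac{(k-2)d}{2}.
\end{align}

Vertices with $k=1$ vanish in equilibrium. Those with $k=2$ cannot relax a uniform conserved density, so they only correct the transport coefficients. The one marginal case is $N=1$ in $d=2$. With two sources as its legs, this vertex is the term $\kappa_<$ itself. On an internal line it changes the heat diffusion coefficient by a logarithm.

The sources carry zero momentum, so slow lines appear only in loops. A diagram for $\kappa$ with $N_s$ slow loops has $\sum(k-2)=2N_s$, where the sum runs over its vertices. It is therefore $O(\Lambda^{N_sd})$ up to logarithms. This includes the slow window of the frequency integral in Eq.~\ref{eq:Wick}, and it lies within the error in Eq.~\ref{eq:split}.

\section{Heat exchange between two distant areas}\label{app:real}

Here we check Eq.~\ref{eq:T} without the heat current operator. We use fluctuational electrodynamics, which was applied to heat conduction inside reciprocal media in Ref.~\onlinecite{Kruger}. Each area element of the plane emits a noise current $\boldsymbol\xi$ with the symmetrized spectral density $2\omega(n_P+\frac12)\hat h$ at its own temperature.

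At distances $\ell\ll r\ll1/q_\omega$ no charge accumulates, so $\boldsymbol\nabla\cdot(\hat\sigma\mathbf E+\boldsymbol\xi)=0$. The Hall conductivity drops out of this equation. A point source produces the field
\begin{align}
\mathbf E(\mathbf r)=-\frac{\hat R\,\boldsymbol\xi}{2\pi\sigma_{xx}r^2},\qquad R_{ij}=\delta_{ij}-\frac{2r_ir_j}{r^2}.
\end{align}
The power absorbed per unit area is $\mathbf E^\dagger\hat h\mathbf E$. The matrix $\hat R$ is a reflection, so it exchanges the two circular polarizations, and $\mathrm{tr}(\hat h\hat R\hat h\hat R)=2\sigma'_+\sigma'_-$. The thermal conductance between two unit areas is then
\begin{align}\nonumber
G(r)&=\int_0^\infty\frac{d\omega}{2\pi}\,4\omega\frac{\partial n_P}{\partial T}\,\frac{2\sigma'_+\sigma'_-}{|\sigma_{xx}|^2(2\pi r^2)^2}\\
&=\frac{T}{3\pi r^4}\langle\mathcal T\rangle_\omega .
\end{align}
It contributes to the thermal conductivity
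\begin{align}
\frac14\int d^2r\,r^2G(r)=\frac T6\langle\mathcal T\rangle_\omega\int\frac{dr}{r},
\end{align}
in agreement with Eq.~\ref{eq:main}.

This also explains the form of $\mathcal T$. It is the matching factor known from photonic heat exchange between two circuit elements.~\cite{Meschke,Pascal} Here the two elements are the same conductor, probed with opposite circular polarizations.

\section{The Lorenz number to first order in $\epsilon$}\label{app:NLO}

For magnetic impurities we can go one order further, at the price of an additional assumption. We assume that at two loops the heat current requires no counterterms beyond those of the source-free theory. This is expected for a Noether current, and it has been verified at one loop.~\cite{SF0,SF2} We have not verified it at two loops. Only the present appendix depends on it.

Let $\Delta\kappa=\kappa-\mathcal L_0T\sigma$. Under this assumption, $\Delta\kappa$ has no ultraviolet poles once it is expressed through the renormalized parameters. By Eqs.~\ref{eq:split} and~\ref{eq:1-T}, its infrared pole has no correction of order $t$. Hence the one-loop value of $\Delta\kappa$ is accurate up to terms that vanish as $\epsilon\to0$, in units of $TL_T^{-\epsilon}$.

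We take the one-loop expressions from Refs.~\onlinecite{Raimondi,Niven,CA}, in the limit of perfect screening. Let $B=\coth(\omega/2T)$, and define
\begin{align}\nonumber
I_1&=\mathrm{Im}\int_{\mathbf q}\frac{1}{Dq^2(Dq^2-i\omega)},\\
I_2&=\mathrm{Im}\int_{\mathbf q}\frac{1}{(Dq^2-i\omega)^2}.
\end{align}
Then
\begin{align}\nonumber
\delta\sigma&=-\frac{8e^2D}{d}\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\partial(\omega B)}{\partial\omega}\,I_2,\\
\Delta\kappa&=D\int_0^\infty\frac{d\omega}{2\pi}\,\omega^2\frac{\partial B}{\partial T}\Big(I_1-\frac{4}{3d}I_2\Big).
\end{align}
With $\delta=\epsilon/2$, one has $I_2\propto\omega^{\delta-1}$ and $I_1=I_2/\delta$. In dimensional regularization the frequency integrals are
\begin{align}\nonumber
\int_0^\infty d\omega\,\omega^{\delta-1}\partial_\omega(\omega B)&=2(1-\delta)\Gamma(\delta)\zeta(\delta)T^\delta,\\
\int_0^\infty d\omega\,\omega^{1+\delta}\partial_TB&=2\Gamma(3+\delta)\zeta(2+\delta)T^{1+\delta}.
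\end{align}
The ratio $r=\Delta\kappa/(\mathcal L_0T\delta\sigma)$ is therefore
\begin{align}
r=\frac{(1+\delta)(2+\delta)(3+\delta)\zeta(2+\delta)}{4\pi^2(1-\delta)|\zeta(\delta)|}=\frac12+\frac{c\,\epsilon}{4}+O(\epsilon^2),
\end{align}
where
\begin{align}
c=\frac{17}{6}+\frac{\zeta'(2)}{\zeta(2)}-\ln2\pi\approx0.425 .
\end{align}

Write $\delta\sigma=(e^2/\pi^2)L_T^{-\epsilon}(1/\epsilon+s)$, where $s$ is finite. Minimal subtraction of this ultraviolet pole gives
\begin{align}
\sigma=\frac{e^2}{\pi^2}L_T^{-\epsilon}\Big(\frac1t+s+\ldots\Big).
\end{align}
The pole in $\Delta\kappa=r\mathcal L_0T\delta\sigma$ is infrared and is not subtracted. The two-loop fixed point is~\cite{Baranov,BGM} $1/t_*=1/\epsilon+A+O(\epsilon)$, with $A\approx1.64$. The constant $s$ cancels to this order, and
\begin{align}\nonumber
\frac{\mathcal L_*}{\mathcal L_0}&=1+r\,\frac{1/\epsilon+s}{1/\epsilon+A+s}+o(\epsilon)\\
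&=\frac32-\Big(\frac A2-\frac c4\Big)\epsilon+o(\epsilon)\approx\frac32-0.71\,\epsilon .
\end{align}

\end{document}
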